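\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{{\cal C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{\Large Correlated Rademacher sequences and the risk of proper learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the sample complexity of proper learning depends on the dual
Helly number. In a concept class of VC-dimension $d$ and dual Helly number $k$,
a member of the class with risk at most $\eps$ can be found, with probability
$1-\delta$, from $O((d\log k+\log(1/\delta))/\eps)$ noiseless examples. This
removes the factor $k^2$ from the bound of Bousquet, Hanneke, Moran and
Zhivotovskiy, and it is optimal for all $d$ and $k$ once $\eps$ is of order
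$1/k$ or smaller. The proof combines a recursive localization of the mistakes of
consistent estimates with hypercontractivity. We also show that a leave-one-out
bound for a proper estimate extends to arbitrary label noise with no logarithmic
loss. This gives the optimal excess risk of proper learning in terms of $d$, $k$
and the best risk in the class, and an optimal proper estimate for halfspaces.
\end{abstract}

\section{Localization of mistakes and bounds for proper estimates: main results}

Consider a class $\C$ of $\{0,1\}$-valued measurable functions (concepts) on a
measurable space $(S,{\cal A})$, and suppose that its VC-dimension $d$ is finite
and positive. We observe independent examples $Z_i=(X_i,Y_i)$, $i=1,\dots,n$,
with an unknown law $P$ on $S\times\{0,1\}$. Put
$$
D(f):=\{(x,y):f(x)\neq y\},\qquad L(f):=P(D(f)),\qquad L^*:=\inf_{f\in\C}L(f).
$$
The number $L(f)$ is the \emph{risk} of $f$. The problem is \emph{noiseless} if
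$Y_i=f_0(X_i)$ for some $f_0\in\C$. A concept is \emph{consistent} with a set of
examples if it makes no mistake on it, and the set is \emph{realizable} if $\C$
contains such a concept. An estimate is \emph{proper} if it takes values in $\C$.
Estimates may be randomized. The \emph{proper sample complexity}
$N_\C(\eps,\delta)$ is the least $n$ for which some proper estimate $\hat f_n$
satisfies $\PP\{L(\hat f_n)>\eps\}\le\delta$ in every noiseless problem.

To avoid questions of measurability we take either $S$ or $\C$ to be countable.
In other cases it is enough that the selections of concepts made below be
measurable. The letter $K$ denotes numerical constants, which may change from
line to line, and logarithms are natural.

Without the requirement of properness, the sample complexity is of order
$(d+\log(1/\delta))/\eps$ for every nontrivial class \cite{EHKV,Han}. Any
consistent concept gives
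\begin{equation}\label{erm}
N_\C(\eps,\delta)\le \frac K\eps\Bigl(d\log\frac1\eps+\log\frac1\delta\Bigr),
\qquad \eps\le\frac12
\end{equation}
(see \cite{VC,BEHW}), and there are classes in which no proper estimate avoids
the factor $\log(1/\eps)$ \cite{DS,BHMZ}. Bousquet, Hanneke, Moran and
Zhivotovskiy \cite{BHMZ} found the parameter responsible for this. The
\emph{dual Helly number} of $\C$ (see also \cite{KLMY}) is the least $k$ such
that every set of examples that is not realizable has a subset of at most $k$
examples that is not realizable. They proved that if this number is at most $k$,
where $k\ge2$, then
\begin{equation}\label{old}
N_\C(\eps,\delta)\le \frac {Kk^2}\eps\Bigl(d\log k+\log\frac1\delta\Bigr).
\end{equation}
Their lower bounds grow only logarithmically in $k$. This leaves an exponential
gap in the dependence on $k$, which to our knowledge has not been narrowed since.
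We show that the factor $k^2$ in (\ref{old}) can be deleted, and that nothing
more can be gained in terms of $d$ and $k$.

Only the following property of the class will be used. Here $k\geq 2$.

\medskip\noindent
$(H_k)$ \emph{For any $g_0,\dots,g_k\in\C$ there is a concept
$\Pi(g_0,\dots,g_k)\in\C$ that takes the value $y$ at every point where at least
$k$ of the functions $g_0,\dots,g_k$ take the value $y$.}

\medskip\noindent
It holds if the dual Helly number is at most $k$. Indeed, each of the prescribed
examples rules out at most one $g_j$, so any $k$ of them are realizable, and
therefore all of them are. The bound (\ref{old}) is proved in \cite{BHMZ} under
the weaker assumption that the projection number is at most $k$. This means that
for every finite multiset of concepts, some concept agrees with the majority vote
wherever the proportion of dissenters is less than $1/k$. That assumption also
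implies $(H_k)$.

Our first step resembles the localization argument of Koltchinskii and Panchenko \cite{KP}.
There, a bound on the risk confines a consistent estimate to a smaller part of the
class. On that part the random fluctuations are smaller, which gives a better
bound, and the step is repeated until a fixed point is reached. For VC-classes
the result in \cite{KP} is of order $d\log n/n$. We shall use a similar fixed-point bound
on subsets of the sample in place of subsets of the class.

Fix a realizable sequence $z_1,\dots,z_N$, and let
$M(f):=\{i\le N:z_i\in D(f)\}$ be the set of mistakes of $f$. Define
$$
\varphi(r):=d\bigl(2+\log_+(r/d)\bigr).
$$
By Sauer's lemma, the sets $M(f)$, $f\in\C$, have at most $e^{\varphi(r)-1}$
different traces on a set $R$ of $r$ indices. Let $T$ be a random set that
contains each index independently with probability $\theta$. A given trace with
more than $u$ elements misses $T$ with probability at most $e^{-\theta u}$.
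Integrating the bound $1\wedge e^{\varphi(r)-1-\theta u}$ over $u>0$, we get for
every nonrandom $R$
\begin{equation}\label{local}
\EE\max\bigl\{|M(f)\cap R|:\ f\in\C,\ M(f)\cap T=\emptyset\bigr\}
\le\theta^{-1}\varphi(|R|).
\end{equation}

Next fix a map $\Phi$ that assigns a consistent concept to each finite realizable
set of examples. Let $\sigma_1,\dots,\sigma_N$ be independent symmetric signs (a
Rademacher sequence), and put
$$
g:=\Phi(\{z_i:\sigma_i=1\}),\qquad p_i:=\PP\{i\in M(g)\},\qquad
R(\tau):=\{i:p_i>\tau\}.
$$
The set $R(\tau)$ is not random, so (\ref{local}) with $\theta=1/2$ gives
\begin{equation}\label{self}
\tau|R(\tau)|\le\sum_{i\in R(\tau)}p_i\le2\varphi(|R(\tau)|).
\end{equation}
Thus a bound $|R(\tau)|\le r_j$ yields the new bound
$r_{j+1}:=2\varphi(r_j)/\tau$, starting from $r_0=N$. Since
$\varphi(r)\le2\sqrt{dr}$ for $r\ge d$, every $r$ with $r\le2\varphi(r)/\tau$ is
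at most $16d/\tau^2$, whatever $N$ is. Substituting this back into (\ref{self}),
we obtain the following.

\begin{proposition}\label{prop}
For every $\tau\in(0,1]$,
$$
\varphi(|R(\tau)|)\le2d\log\frac{4e}\tau
\qquad\mbox{and}\qquad
\sum_{i\in R(\tau)}p_i\le4d\log\frac{4e}\tau .
$$
\end{proposition}

The use of (\ref{local}) on a region that does not depend on the training sample
goes back to Simon \cite{Sim} and Hanneke \cite{Han}. The level sets of the
probability of a mistake were studied in this way by Aden-Ali, H{\o}gsgaard,
Larsen and Zhivotovskiy \cite{AHLZ}, and Proposition \ref{prop} is a version of
their argument for a fixed sample.

To make use of it, we need a proper estimate with two properties. Its mistakes
should lie almost entirely in $R(\tau)$, where $\tau$ is a negative power of $k$.
It should also be consistent with a fixed proportion of the sample, so that
(\ref{local}) applies to it. Correlated Rademacher sequences provide both.
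Independently for each index $i$, generate signs $\sigma_{i0},\dots,\sigma_{ik}$
as follows:
\begin{itemize}
\item with probability $1/4$ all of them equal $1$ (the index is \emph{common});
\item with probability $1/4$ all of them equal $-1$ (the index is
\emph{discarded});
\item with probability $1/2$ they are independent and symmetric.
\end{itemize}
Given examples $z_1,\dots,z_N$, define
\begin{equation}\label{rule}
g_j:=\Phi(\{z_i:\sigma_{ij}=1\}),\quad 0\le j\le k,\qquad
\tilde f:=\Pi(g_0,\dots,g_k).
\end{equation}
The idea of combining $k+1$ concepts into one is taken from \cite{BHMZ}, where it
is applied recursively, and voting over random subsamples was analyzed by Larsen
\cite{Lar}. The new point is that hypercontractivity confines the mistakes of
$\tilde f$ to $R(k^{-6})$, apart from $O(d\log k)$ of them on average. The number
$k$ then enters (\ref{local}) only under the logarithm.

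A \emph{symmetric proper rule} $A$ assigns to each finite realizable sequence
$z$ a random concept $A(z)\in\C$ whose law does not depend on the order of $z$.
Write $\ell(z';z):=\PP\{z'\in D(A(z))\}$. We say that $A$ has
\emph{leave-one-out constant} $\Lambda$ if, for all realizable
$z=(z_1,\dots,z_N)$,
\begin{equation}\label{loo}
\sum_{i=1}^N\ell(z_i;z^{(i)})\le\Lambda,
\end{equation}
where $z^{(i)}$ is $z$ with the $i$th term removed.

\begin{theorem}\label{t1}
Under $(H_k)$, the rule (\ref{rule}) is a symmetric proper rule with
leave-one-out constant $524\,d\log k$. In particular, in every noiseless problem
its expected risk after $n$ examples is at most $524\,d\log k/(n+1)$.
\end{theorem}

The passage from (\ref{loo}) to a bound that holds with high probability follows
Aden-Ali, Cherapanamjeri, Shetty and Zhivotovskiy \cite{ACSZ}. We replace their
majority vote by a validation step, which keeps the estimate proper.

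\begin{theorem}\label{t2}
Suppose that $\C$ has a symmetric proper rule with leave-one-out constant
$\Lambda\ge1$. For all $n\ge1$ and $\delta\in(0,1)$ there is a proper estimate
$\hat f_n$ such that, in every noiseless problem,
$$
\PP\Bigl\{L(\hat f_n)>K\,\frac{\Lambda+\log(1/\delta)}n\Bigr\}\le\delta .
$$
Consequently, under $(H_k)$, for all $\eps,\delta\in(0,1)$,
$$
N_\C(\eps,\delta)\le\frac K\eps\Bigl(d\log k+\log\frac1\delta\Bigr).
$$
\end{theorem}

We turn to arbitrary $P$, the so called agnostic problem. Mathiasen, Qian and
Zhivotovskiy \cite{MQZ} recently constructed an estimate whose excess risk has
the optimal order $\sqrt{L^*B/n}+B/n$ with $B=d+\log(1/\delta)$, completing the
work in \cite{HLZ,AHV}. In general such an estimate cannot be proper. Hanneke,
Larsen and Zhivotovskiy \cite{HLZ} showed that in some classes every proper
estimate loses a factor $\sqrt{\log(1/L^*)}$. The next theorem shows that noise
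creates no obstacle to proper learning beyond the one measured by (\ref{loo}).

\begin{theorem}\label{t3}
Suppose that $\C$ has a symmetric proper rule with leave-one-out constant
$\Lambda\ge d$. Let $n\ge1$, $\delta\in(0,1)$ and $B:=\Lambda+\log(1/\delta)$.
There is a proper estimate $\hat f_n$ such that, for every $P$,
$$
\PP\Bigl\{L(\hat f_n)>L^*+K\Bigl(\sqrt{\frac{L^*B}n}+\frac Bn\Bigr)\Bigr\}
\le\delta .
$$
Under $(H_k)$ this holds with $B=d\log k+\log(1/\delta)$.
\end{theorem}

The estimate does not use the value of $L^*$. It is again built by recursive
localization: a concept that approximates the best one to accuracy $s$ is used to
produce a short list, one member of which has accuracy $s/2$. We make no claim of
computational efficiency for this construction.

\medskip
{\bf Example 1. One point in each row}. Let $S$ consist of the array
$\{1,\dots,d\}\times\{1,\dots,k\}$, $k\ge2$, and one more point $o$. Let
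$\C_{d,k}$ consist of the indicators of the sets that contain exactly one point
of each row and do not contain $o$. Its VC-dimension is $d$. A set of examples
fails to be realizable exactly when it contains $(o,1)$, or both labels of one
point, or two positive examples in a row, or $k$ negative examples filling a row.
Hence the dual Helly number is $k$. Related classes were used for lower bounds in
\cite{BHMZ,HLZ}. This one shows that our bounds are sharp.

\begin{theorem}\label{t4}
(i) Let $L_0\ge0$ and $n\geq1$ satisfy $k(L_0+n^{-1}d\log k)\le1/4$. For every
proper estimate $\hat f_n$ for $\C_{d,k}$ there is a law $P$ with $L^*=L_0$ such
that
$$
\PP\Bigl\{L(\hat f_n)\ge L^*+\frac1{125}
\Bigl(\sqrt{\frac{L^*d\log k}n}+\frac{d\log k}n\Bigr)\Bigr\}\ge\frac17 .
$$
(ii) Let $d\ge1$, $2\le k\le\infty$, $\eps\le1/2000$ and $\delta\le1/8$. The
supremum of $N_\C(\eps,\delta)$ over the classes with VC-dimension at most $d$
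and dual Helly number at most $k$ is, up to numerical factors,
$$
\frac1\eps\Bigl(d\log\Bigl(k\wedge\frac1\eps\Bigr)+\log\frac1\delta\Bigr).
$$
\end{theorem}

The terms with $\log(1/\delta)$ in Theorem \ref{t3} are needed even for improper
estimates (see \cite[Chapter 14]{DGL} and \cite{MQZ}).

\medskip
{\bf Example 2. Halfspaces}. Let $\C$ consist of the functions
$I\{\langle w,x\rangle+b>0\}$ on $\mathbb{R}^{d-1}$. Given a realizable sample,
minimize $|w|^2+b^2$ subject to $(2y_i-1)(\langle w,x_i\rangle+b)\ge1$ for all
$i$. The solution is unique, and it is a nonnegative combination of the vectors
$(2y_i-1)(x_i,1)$ of the active constraints. By Carath\'eodory's theorem, $d$ of
these vectors suffice. Removing any other example leaves the solution unchanged.
This is the classical argument \cite{VC} showing that (\ref{loo}) holds with
$\Lambda=d$. Theorem \ref{t3} therefore gives a halfspace $\hat f_n$ with
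$$
L(\hat f_n)\le L^*+K\Bigl(\sqrt{\frac{L^*(d+\log(1/\delta))}n}
+\frac{d+\log(1/\delta)}n\Bigr)
$$
with probability at least $1-\delta$, for every $P$. This order is optimal among
all estimates. For $L^*=0$ the bound is due to \cite{BHMZ}, and we know of no
earlier proper estimate that attains it for all $L^*$.

\medskip
The two examples delimit the results. The factor $\log k$ is exactly the cost of
properness in the worst class with given $d$ and $k$. A particular class, such as
the halfspaces, may have a smaller leave-one-out constant, and then Theorems
\ref{t2} and \ref{t3} apply with that constant.


\section{Proofs of the risk bounds}

The main tool is the hypercontractive inequality of Bonami \cite{Bon}. We need it
only for indicator functions (see also \cite{AG} and \cite[Section 9.5]{OD}).

\begin{theorem}\label{t5}
Let $(\sigma_i,\sigma_i')$, $i\le N$, be independent pairs of random signs with
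$\EE\sigma_i=\EE\sigma_i'=0$ and $\EE\sigma_i\sigma_i'=\rho\in[0,1]$. Then for
every $U\subset\{-1,1\}^N$,
$$
\PP\{\sigma\in U,\ \sigma'\in U\}\le\PP\{\sigma\in U\}^{2/(1+\rho)} .
$$
\end{theorem}

We also use three standard bounds. If $W$ is binomial with parameters $m$ and
$p$, then $\EE e^W\le e^{2mp}$ and $\EE e^{-W}\le e^{-mp/2}$, so that for $x>0$
\begin{equation}\label{bin}
\PP\{W>2mp+x\}\le e^{-x},\qquad \PP\{mp>2W+2x\}\le e^{-x}.
\end{equation}
If $P_n$ is the empirical measure of $n$ examples and $|\xi|\le1$, then by
Bernstein's inequality
\begin{equation}\label{bern}
\PP\Bigl\{|(P_n-P)\xi|>\sqrt{2xP\xi^2/n}+x/n\Bigr\}\le2e^{-x}.
\end{equation}
Finally (see, e.g., \cite{Tal}), with probability at least $1-\delta$,
\begin{equation}\label{unif}
\sup_{f\in\C}|(P_n-P)(D(f))|\le K\sqrt{(d+\log(1/\delta))/n}.
\end{equation}

\medskip
{\bf Proof of Theorem \ref{t1}}. The rule is proper by $(H_k)$. It is symmetric
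because the rows of signs are identically distributed and independent, and $\Phi$
depends only on a set of examples. Fix a realizable sequence $z_1,\dots,z_N$, let
$\tilde f$ be computed from the whole sequence, and put $\tau_0:=k^{-6}$. We
count the mistakes of $\tilde f$ inside and outside $R(\tau_0)$ separately.

If the index $i$ is common, then all $g_j$ are correct on $z_i$, and so is
$\tilde f$. Thus $\tilde f\in\C$ has no mistakes on a random set that contains
each index independently with probability $1/4$. By (\ref{local}) and Proposition
\ref{prop},
\begin{equation}\label{inside}
\EE|M(\tilde f)\cap R(\tau_0)|\le4\varphi(|R(\tau_0)|)\le8d\log\frac{4e}{\tau_0}.
\end{equation}

For each $j$, the column $\sigma^j:=(\sigma_{ij})_{i\le N}$ is a Rademacher
sequence, and $\EE\sigma_{ij}\sigma_{ij'}=1/2$ for $j\ne j'$. The event
$\{i\in M(g_j)\}$ has the form $\{\sigma^j\in U_i\}$, where the set $U_i$ does
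not depend on $j$ and has probability $p_i$. By $(H_k)$, the concept $\tilde f$
can be wrong on $z_i$ only if at least two of the $g_j$ are. Theorem \ref{t5}
with $\rho=1/2$ therefore gives
$$
\PP\{i\in M(\tilde f)\}\le\binom{k+1}2p_i^{4/3}\le k^2p_i^{4/3}.
$$
Writing $p^{4/3}=\frac p3\int_0^p\tau^{-2/3}d\tau$ and using Proposition
\ref{prop} again, we find
\begin{align*}
\sum_{i\notin R(\tau_0)}p_i^{4/3}
&\le\frac13\int_0^{\tau_0}\tau^{-2/3}\sum_{i\in R(\tau)}p_i\,d\tau\\
&\le\frac{4d}3\int_0^{\tau_0}\tau^{-2/3}\log\frac{4e}\tau\,d\tau
=4d\,\tau_0^{1/3}\Bigl(\log\frac{4e}{\tau_0}+3\Bigr).
\end{align*}
Since $k^2\tau_0^{1/3}=1$, this and (\ref{inside}) imply
$$
\EE|M(\tilde f)|\le12d\log(4ek^6)+12d\le72\,d\log k+41d\le132\,d\log k .
$$
More precisely, $12\log(4e)+12<40.7<59\log2$, so that
$\EE|M(\tilde f)|\le131\,d\log k$.

Conditionally on the event that $i$ is discarded, which has probability $1/4$,
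the concept $\tilde f$ has the law of the rule applied to $z^{(i)}$. Hence
$\ell(z_i;z^{(i)})\le4\PP\{i\in M(\tilde f)\}$, and summing over $i$ gives
(\ref{loo}) with $\Lambda=524\,d\log k$. The bound on the expected risk follows
by applying (\ref{loo}) to the exchangeable sequence $Z_1,\dots,Z_{n+1}$.

\medskip
{\bf Proof of Theorem \ref{t2}}. We may assume that $n\ge3$. Let
$m:=\lfloor n/3\rfloor$ and $u:=\log(4/\delta)\ge1$. For $m\le t<2m$ put
$$
\xi_t:=\ell(Z_{t+1};Z_1,\dots,Z_t)\in[0,1],\qquad
a_t:=\EE(\xi_t\mid Z_1,\dots,Z_t).
$$
Thus $a_t$ is the risk of $A(Z_1,\dots,Z_t)$ averaged over the randomization of
$A$.

Let ${\cal G}_t$ be the $\sigma$-field of the events that depend on the sample
and are invariant under permutations of its first $t+1$ terms. The variables
$\xi_{t'}$ with $t'>t$ are ${\cal G}_t$-measurable, and (\ref{loo}) gives
$\EE(\xi_t\mid{\cal G}_t)\le\Lambda/m$. Since $e^{\xi_t}\le1+2\xi_t$,
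conditioning successively on ${\cal G}_m,{\cal G}_{m+1},\dots$ yields
$$
\EE\exp\Bigl(\sum_t\xi_t\Bigr)\le(1+2\Lambda/m)^m\le e^{2\Lambda}.
$$
On the other hand, $\EE(e^{-\xi_t}\mid Z_1,\dots,Z_t)\le e^{-a_t/2}$, so
$$
\EE\exp\Bigl(\sum_t(a_t/2-\xi_t)\Bigr)\le1 .
$$
By the Cauchy--Schwarz inequality, $\EE\exp(\sum_ta_t/4)\le e^\Lambda$.
Therefore $\sum_ta_t\le4(\Lambda+u)$ with probability at least $1-e^{-u}$.

Now draw $q:=\lceil2u\rceil$ candidates, independently given the sample. Each is
obtained by choosing $t$ uniformly from $\{m,\dots,2m-1\}$ and running $A$ on
$Z_1,\dots,Z_t$. On the event above, Markov's inequality shows that each
candidate has risk at most $8(\Lambda+u)/m$ with probability at least $1/2$. So
at least one of them does, except with probability $2^{-q}\le e^{-u}$.

Let $\hat f_n$ be a candidate with the fewest mistakes on
$Z_{2m+1},\dots,Z_{3m}$. Apply both inequalities (\ref{bin}) to every candidate,
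with $x:=u+\log q\le3u$. With total probability at least $1-4e^{-u}=1-\delta$,
$$
mL(\hat f_n)\le2\bigl(16(\Lambda+u)+x\bigr)+2x\le44(\Lambda+u).
$$
This proves the first assertion. The second follows from it and Theorem \ref{t1}.

\medskip
{\bf Proof of Theorem \ref{t3}}. It is enough to construct an estimate that uses
at most $Kn$ examples and violates the stated bound with probability at most
$K\delta$. The theorem then follows by changing $n$ and $\delta$ by numerical
factors (for bounded $n$ it is trivial). The examples are divided into disjoint
blocks, and all auxiliary randomizations are independent. Note that $B\ge d\ge1$
and $e^{-B}\le\delta$. Fix $f^*\in\C$ with
\begin{equation}\label{fstar}
L(f^*)\le L^*+B/(4n).
\end{equation}

\emph{Step 1: the initial radius.} Let $b$ be the least number of mistakes that a
concept makes on a first block $Z_1,\dots,Z_n$, and put $s:=7(b+B)/n$. We claim
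that, with probability at least $1-2\delta$,
\begin{equation}\label{radius}
L^*+B/n\le s\le18(L^*+B/n).
\end{equation}
By (\ref{bin}) applied to $f^*$, we have $b\le2nL^*+3B/2$ with probability at
least $1-\delta$. This gives the upper bound.

For the lower bound, let $T$ be a uniformly distributed subset of
$\{1,\dots,n\}$ and $Z_T:=(Z_i)_{i\in T}$. Put $h:=A(Z_T)$ if $Z_T$ is
realizable, and $h:=f^*$ otherwise. Let $W$ be the number of mistakes of $h$ on
the examples outside $T$. Given $T$, $Z_T$ and $h$, this number is binomial with
parameters $n-|T|$ and $L(h)\ge L^*$. Hence
$$
\EE e^{-W}\le\bigl(1-(1-e^{-1})L^*/2\bigr)^n\le e^{-0.3nL^*}.
$$
Now condition on the block, and let $G$ be a set of $n-b$ indices such that $Z_G$
is realizable. With probability $2^{-b}$ we have $T\subset G$, and then $T$ is a
uniformly distributed subset of $G$. For such a subset, the bijection
$(T,i)\mapsto(T\cup\{i\},i)$ and (\ref{loo}) give
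$$
\EE\sum_{i\in G\setminus T}\ell(Z_i;Z_T)
=\EE\sum_{i\in T}\ell(Z_i;Z_{T\setminus\{i\}})\le\Lambda .
$$
So the conditional mean of $W$ on the event $T\subset G$ is at most $b+\Lambda$.
By Jensen's inequality,
$$
\EE(e^{-W}\mid Z_1,\dots,Z_n)\ge2^{-b}e^{-b-\Lambda}\ge e^{-2b-\Lambda}.
$$
It follows that $\EE e^{-2b}\le e^{\Lambda-0.3nL^*}$. Thus $0.3nL^*\le2b+B$ with
probability at least $1-\delta$, which completes the proof of (\ref{radius}).

From now on we condition on the first block and assume (\ref{radius}). It
suffices to obtain excess risk at most $K\sqrt{sB/n}$. If $s>1/4$, then by
(\ref{unif}) a minimizer of the empirical risk on a new block of $n$ examples
does this. So let $s\le1/4$.

\emph{Step 2: one refinement.} Let $0<r\le1/4$, $t\ge r$, $v\ge\Lambda$ and a
measurable set $D\subset S\times\{0,1\}$ be given. We construct, from at most
$Kv/r$ examples, a list of at most $\exp(Kv+d\log(t/r))$ concepts with the
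following property. If
\begin{equation}\label{pre}
P(D)\le t\qquad\mbox{and}\qquad P(D(f^*)\setminus D)\le r,
\end{equation}
then, with probability at least $1-4e^{-v}$, the list contains a concept $f$ with
\begin{equation}\label{post}
P(D(f)\setminus D(f^*))\le r/4 .
\end{equation}
The construction uses two known devices. One is to run a noiseless estimate on
all labelings of a set of points \cite{HKLM}. The other is to draw subsamples
until one of them avoids a small unknown set, as in \cite{CS}.

Choose $m'=\lceil K_1v/r\rceil$, with a numerical constant $K_1\ge1$ so large
that the estimate of Theorem \ref{t2}, given $m'$ noiseless examples, has risk at
most $r/4$ with probability at least $1-e^{-v}$. Take a block $Z_1,\dots,Z_m$ of
size $m:=6m'$, and put
$$
I:=\{i:Z_i\in D\},\qquad\beta:=2mr+v,\qquad Q:=\lceil v2^\beta\rceil .
$$
Note that $\beta\le4m'$ and $\beta\le Kv$. If $|I|>2mt+v$, return the empty list.
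Otherwise draw $Q$ independent uniformly distributed subsets $T$ of
$\{1,\dots,m\}$ of size $m'$. For each such $T$ and each labeling
$(y_i)_{i\in I}$ of the points $(X_i)_{i\in I}$ by a concept, form the sample
$$
(X_i,y_i),\quad i\in T\cap I;\qquad\qquad(X_i,Y_i),\quad i\in T\setminus I .
$$
If it is realizable, apply the estimate of Theorem \ref{t2} to it and add the
result to the list. By Sauer's lemma the length of the list is at most
$Q\exp\varphi(2mt+v)$. Since $2mt+v\le Kvt/r$ and $v\ge d$, this is at most
$\exp(Kv+d\log(t/r))$.

Assume (\ref{pre}), and put $E:=D(f^*)\setminus D$ and $I':=\{i:Z_i\in E\}$. By
(\ref{bin}), we have $|I|\le2mt+v$ and $|I'|\le\beta$ except with probability
$2e^{-v}$. When $|I'|\le\beta$, each subset $T$ misses $I'$ with probability
$$
\prod_{l=0}^{|I'|-1}\Bigl(1-\frac{m'}{m-l}\Bigr)\ge2^{-\beta}.
$$
So at least one of the $Q$ subsets misses $I'$, except with probability $e^{-v}$.
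Take the first that does. Conditionally on $I'$ and on the $Q$ subsets, the
examples in it are independent with law $P':=P(\cdot\mid E^c)$. Consider the
labeling $y_i=f^*(X_i)$, $i\in I$. For $i\in T\setminus I$ we have
$Z_i\notin D\cup E$, so $Y_i=f^*(X_i)$ as well. The sample formed from this
subset and this labeling is therefore noiseless, with target $f^*$. Except with
probability $e^{-v}$, the concept $f$ obtained from it satisfies
$P'\{f\ne f^*\}\le r/4$. The set $D(f)\setminus D(f^*)$ is disjoint from $E$, and
$f\ne f^*$ on it. This proves (\ref{post}).

\emph{Step 3: the recursion.} Let $J$ be the largest integer with
$4^J\le ns/B$, and for $0\le j\le J$ put
$$
s_j:=2^{-j}s,\qquad v_j:=(j+1)B .
$$
Then $B/n\le\sqrt{sB/n}\le s_J\le2\sqrt{sB/n}$. We build a tree of concepts.
Level $0$ is the list of Step 2 with $D=\emptyset$, $r=s_0$, $t=2s$ and $v=v_0$.
For $j\ge1$, the children of a node $g$ of level $j-1$ are the list of Step 2
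with $D=D(g)$, $r=s_j$, $t=2s$ and $v=v_j$. All nodes of one level are computed
from the same new block. The total number of examples used is at most
$$
K\sum_{j\le J}\frac{v_j}{s_j}\le\frac{KB}s(J+1)2^J\le Kn(J+1)2^{-J}\le Kn .
$$
Since $d\le B$, level $j$ has at most $\exp(KB(j+1)^2)$ nodes.

Call a node $g$ of level $j$ \emph{good} if
$P(D(g)\setminus D(f^*))\le s_j/4$. Here properness is used. Since $g\in\C$,
(\ref{fstar}) gives $L(g)\ge L(f^*)-s_j/4$. Hence a good node satisfies
\begin{equation}\label{good}
P(D(f^*)\setminus D(g))\le s_j/2,\qquad L(g)\le L(f^*)+s_j/4\le2s .
\end{equation}
These are the conditions (\ref{pre}) for the next level. They also hold at level
$0$, because $L(f^*)\le s$. Apply Step 2 at each level to one good node of the
previous level, chosen independently of the new block. With probability at least
$1-4\sum_je^{-v_j}\ge1-K\delta$, the tree contains a path $g_0^*,\dots,g_J^*$ of
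good nodes.

\emph{Step 4: selection.} Condition on the tree, and let $P_n$ be the empirical
measure of a last block of $n$ examples. For a path $g_0,\dots,g_J$ put
$$
\xi_0:=I_{D(g_0)},\qquad\xi_j:=I_{D(g_j)}-I_{D(g_{j-1})},\quad1\le j\le J .
$$
Each $\xi_j$ is determined by a node of level $j$, and $\xi_j^2=|\xi_j|$ is an
indicator. Let $x_j:=K_2B(j+1)^2$, where the numerical constant $K_2$ is so large
that level $j$ has at most $e^{x_j-v_j}$ nodes. Since $B/n\le4^{-J}s$, we have
$x_j/n\le Ks_j$. By (\ref{bin}), (\ref{bern}) and the union bound, with
probability at least $1-K\delta$, for all paths and all $j$,
\begin{gather}
P_n|\xi_j|\le2P|\xi_j|+\frac{x_j}n,\qquad
P|\xi_j|\le2P_n|\xi_j|+\frac{2x_j}n,\label{e1}\\
|(P_n-P)\xi_j|\le\sqrt{\frac{2x_jP|\xi_j|}n}+\frac{x_j}n .\label{e2}
\end{gather}
Call a path \emph{admissible} if $P_n|\xi_j|\le6s_j+x_j/n$ for all $j$. This can
be checked from the data. Define $\hat f_n$ as a minimizer of $P_n(D(g_J))$ over
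the endpoints $g_J$ of admissible paths, and as any concept if there is no such
path.

Suppose that the good path exists and that (\ref{e1}) and (\ref{e2}) hold. By
(\ref{good}), $P\{g_j^*\ne f^*\}\le3s_j/4$. So $P|\xi_j|\le3s_j$ along the good
path, and this path is admissible. Along every admissible path, (\ref{e1}) gives
$P|\xi_j|\le Ks_j$. Then (\ref{e2}) gives
\begin{align*}
|(P_n-P)(D(g_J))|&\le K\sum_{j\le J}\sqrt{\frac{s_jx_j}n}\\
&\le K\sqrt{\frac{sB}n}\sum_{j\ge0}(j+1)2^{-j/2}\le K\sqrt{\frac{sB}n}.
\end{align*}
Consequently,
$$
L(\hat f_n)\le L(g_J^*)+K\sqrt{\frac{sB}n}
\le L^*+\frac B{4n}+\frac{s_J}4+K\sqrt{\frac{sB}n}
\le L^*+K\sqrt{\frac{sB}n}.
$$
In view of (\ref{radius}), this is the required bound. The last assertion of the
theorem follows from Theorem \ref{t1}.

\medskip
{\bf Proof of Theorem \ref{t4}}. (i) Put
$$
\lambda:=\frac{L_0}d,\qquad a:=\frac{\log k}{12n},\qquad
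\gamma:=a\vee\sqrt{\lambda a},\qquad q:=\lambda+\gamma .
$$
Then $\gamma^2/q\le a$ and $dkq\le dk(2\lambda+a)\le1/2$. For
$\theta\in\{1,\dots,k\}^d$ let $f_\theta$ be the indicator of
$\{(j,\theta_j):j\le d\}$. Define $P_\theta$ as follows. All labels are $0$. Each
point $(j,\theta_j)$ has mass $\lambda$, every other point of the array has mass
$q$, and the remaining mass is placed at $o$. Under $P_\theta$ we have $L^*=L_0$.
A proper estimate has the form $f_{\hat\theta}$, and its excess risk is
$\gamma W$, where $W$ is the number of rows with $\hat\theta_j\ne\theta_j$. If
$L_0=0$, the problem is noiseless with target $f_\theta$.

Let $\theta$ be uniformly distributed, and fix a row $j$. Obtain $P_\theta^j$
from $P_\theta$ by moving mass $\gamma$ from $o$ to $(j,\theta_j)$. This measure
does not depend on $\theta_j$, and it gives mass at least $1/2\ge q$ to $o$.
Bounding the Kullback--Leibler divergence by the $\chi^2$-divergence, we get
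$$
{\rm KL}(P_\theta,P_\theta^j)\le2\gamma^2/q\le2a .
$$
If the examples are drawn from $P_\theta^j$, the event
$\{\hat\theta_j=\theta_j\}$ has probability $1/k$. Let $\pi_j$ be its probability
when they are drawn from $P_\theta$. By the data processing inequality, the
divergence between Bernoulli laws satisfies
${\rm kl}(\pi_j,1/k)\le2na=(\log k)/6$.

On the other hand, ${\rm kl}(3/4,1/k)>(\log k)/6$. For $k=2$ the left side
exceeds $0.13$, and for $k\ge3$ it exceeds $\frac34\log k-0.57$. Hence
$\pi_j\le3/4$ for every $j$, and $\EE W\ge d/4$. Since $W\le d$, there is a
$\theta$ for which $\PP\{W\ge d/8\}\ge1/7$. It remains to note that
$$
\frac{d\gamma}8
=\frac18\Bigl(\frac{d\log k}{12n}\vee\sqrt{\frac{L_0d\log k}{12n}}\Bigr)
\ge\frac1{125}\Bigl(\sqrt{\frac{L_0d\log k}n}+\frac{d\log k}n\Bigr).
$$

(ii) The upper bound is the better of (\ref{erm}) and Theorem \ref{t2}. For the
lower bound, let $\kappa:=k\wedge\lfloor1/(1000\eps)\rfloor$. Then $\kappa\ge2$
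and $\log(k\wedge\eps^{-1})\le12\log\kappa$. Apply (i) to $\C_{d,\kappa}$ with
$L_0=0$ and
$$
n:=\Bigl\lceil\frac{d\log\kappa}{250\eps}\Bigr\rceil<\frac{d\log\kappa}{125\eps}.
$$
Its condition holds because $250\kappa\eps\le1/4$. For every proper estimate
there is thus a noiseless problem in which the risk exceeds $\eps$ with
probability at least $1/7>\delta$. Hence $N_{\C_{d,\kappa}}(\eps,\delta)>n$.

Finally, put mass $2\eps$ at the point $(1,1)$ and the rest at $o$, and consider
two targets that differ at $(1,1)$. A sample of size $m$ misses this point with
probability $(1-2\eps)^m$. On that event any estimate is wrong at $(1,1)$ with
probability at least $1/2$ for one of the two targets. So
$m=N_{\C_{d,\kappa}}(\eps,\delta)$ satisfies $(1-2\eps)^m\le2\delta$, which gives
$m\ge\log(1/\delta)/(K\eps)$. The two lower bounds together prove (ii).

\end{document}
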